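# The weight of convex compacta: the problems of Spurný and Arhangel'skii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $w(K)\le nw(B)^\omega$ for every Lindelöf boundary $B$ of a compact convex set $K$. Spurný's question whether $w(K)=nw(B)$ for such boundaries is independent of ZFC: the answer is positive under GCH, and consistently there is an example with $nw(B)=\omega_1$ and $w(K)=\omega_2=\mathfrak c$. We also construct a compact convex set whose weight exceeds both the weight and the cardinality of its set of extreme points. This answers a problem of Arhangel'skii negatively under CH, under Martin's axiom, and in every model with no inner model of a measurable cardinal.

## 1. Introduction

Let $K$ be a compact convex subset of a locally convex space, and let $\mathcal E(K)$ be its set of extreme points. Haydon [8] showed that $K$ is metrizable if $\mathcal E(K)$ has a countable network. Reznichenko [13] proved that $w(\mathcal E(K))=nw(\mathcal E(K))$, and that this cardinal equals $w(K)$ if $\mathcal E(K)$ is Lindelöf or $K$ is a simplex. The general case is recorded as open in [14].

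**Problem 1** (Arhangel'skii). Is $w(K)=w(\mathcal E(K))$ for every compact convex set $K$?

The weight of arbitrary boundaries was studied in [10, 17]. Spurný proved that $w(K)=w(B)$ for a Lindelöf boundary $B$, and asked the following [17, Question 1.5].

**Problem 2** (Spurný). Is $w(K)=nw(B)$ for every Lindelöf boundary $B$ of $K$?

The closest earlier work is Reznichenko's paper [14]. Its main theorem answers Problem 2 positively when $B$ is a Lindelöf $\Sigma$-space, in particular when $B$ has a countable network. We remove the $\Sigma$-hypothesis as far as ZFC allows in the sense of (1) and (2) below, and we treat Problem 1.

1. If $B$ is any Lindelöf boundary, then $w(K)\le nw(B)^\omega$ (Theorem 1). In particular, $w(K)\le\mathfrak c$ if $B$ is also submetrizable, which solves [14, Problem 4].
2. Problem 2 is independent of ZFC (Theorem 5). The answer is positive under GCH. Consistently, $nw(B)<w(K)=nw(B)^\omega$ for some Lindelöf boundary.
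3. Problem 1 has a negative answer as soon as some regular uncountable cardinal is not a caliber for Radon measures (Corollary 2). Under CH there is a $K$ with $|\mathcal E(K)|=w(\mathcal E(K))=\omega_1$ and $w(K)=2^{\omega_1}$.

For cardinals with $2^{<\kappa}=\kappa$, hence for all infinite cardinals under GCH, we decide exactly when $nw(B)=\kappa$ implies $w(K)=\kappa$. The implication holds

- for Lindelöf boundaries, always (Theorem 2);
- for $B=\mathcal E(K)$, if and only if $\operatorname{cf}\kappa$ is $\omega$ or a caliber for Radon measures (Theorem 7);
- for arbitrary boundaries, if and only if $\operatorname{cf}\kappa=\omega$ (Proposition 3 and Example 1).

We do not obtain a counterexample to Problem 1 in ZFC alone. The hypothesis in (3) can fail only if there is an inner model with a measurable cardinal.

Section 2 fixes notation and collects known facts. Sections 3 and 4 give the positive and negative results on Lindelöf boundaries. Section 5 concerns extreme points. Section 6 contains an example and questions.

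## 2. Definitions, notation and preliminaries

Spaces are Tychonoff and cardinal functions take infinite values. We write $w$ for weight, $nw$ for network weight, and $iw$ for the least weight of a coarser Tychonoff topology. We put $\mathfrak c=2^\omega$ and $\mathbb N=\omega\setminus\{0\}$.

A *convex compactum* is a nonempty compact convex subset $K$ of a locally convex space. The Banach space of continuous affine functions on $K$ is $\mathcal A(K)$. A set $B\subset K$ is a *boundary* if every $f\in\mathcal A(K)$ attains its maximum on $B$. For $S\subset\mathcal A(K)$, let $\pi_S\colon K\to\mathbb R^S$ be the evaluation map. If $S$ separates points, then $w(K)\le|S|+\omega$.

Following [14], $nw_{cz}(X)$ is the least size of a family such that every cozero subset of $X$ is a countable union of its members. Clearly $nw_{cz}(X)\le2^{nw(X)}$.

**Proposition 1.** Let $K$ be a convex compactum.

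1. [14, Theorem 10] $w(K)\le nw_{cz}(B)$ for every boundary $B$.
2. [13, Theorem 3.2] $w(\mathcal E(K))=nw(\mathcal E(K))$.
3. [1] Every nonempty closed face of $K$ meets $\mathcal E(K)$. Every closed subset of $K$ with dense convex hull contains $\mathcal E(K)$ (Milman).
4. [1] Every point of $K$ is the barycenter of a maximal measure. A Radon probability $\mu$ is maximal if and only if $\mu(\varphi)=\mu(\hat\varphi)$ for all continuous convex $\varphi$, where $\hat\varphi$ is the upper envelope. If $K$ is metrizable, then $\mathcal E(K)$ is a $G_\delta$ set carrying every maximal measure.

A regular uncountable cardinal $\theta$ is a *caliber for Radon measures*, or simply a *caliber*, if the following holds. For every Radon probability on a compact space and all compact sets $D_i$ $(i<\theta)$ of positive measure, some point belongs to $D_i$ for $\theta$ many $i$.

**Proposition 2** (see [2], [5], [6, §525]).

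1. If $\theta$ is regular and uncountable, and $\nu^\omega<\theta$ for all $\nu<\theta$, then $\theta$ is a caliber.
2. If $\nu$ is $\omega$ or a strong limit cardinal of countable cofinality, and $2^\nu=\nu^+$, then $\nu^+$ is not a caliber.
3. Under Martin's axiom, $\mathfrak c$ is not a caliber.

## 3. Weight of convex compacta with a Lindelöf boundary

The first lemma uses the summation device familiar from Simons' work [16].

**Lemma 1.** Let $B$ be a Lindelöf boundary of $K$. If all members of a family $\Phi\subset\mathcal A(K)$ attain their maxima at one point of $K$, then they all attain them at one point of $B$.

*Proof.* Given $f_n\in\Phi$, choose $a_n>0$ with $\sum a_n\|f_n\|<\infty$. Since the $f_n$ have a common maximum point, a point of $B$ maximizing $\sum a_nf_n$ maximizes every $f_n$. Thus the closed sets $\{b\in B:f(b)=\max f\}$, $f\in\Phi$, have the countable intersection property. As $B$ is Lindelöf, they have a common point. ∎

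**Theorem 1.** If $B$ is a Lindelöf boundary of $K$, then $w(K)\le|\mathcal A(K)|\le nw(B)^\omega$.

*Proof.* Put $\kappa=nw(B)^\omega$, and let $\mathcal N$ be a network of $B$ of size at most $\kappa$. For countable $S\subset\mathcal A(K)$ and $\mathcal M\subset\mathcal N$, call $f,g\in\mathcal A(K)$ *$(S,\mathcal M)$-equivalent* if

- (a) $\{(\pi_S(x),f(x)):x\in K\}=\{(\pi_S(x),g(x)):x\in K\}$;
- (b) $\overline{f(N)}=\overline{g(N)}$ for all $N\in\mathcal M$.

The sets in (a) are closed in $\mathbb R^S\times\mathbb R$, so there are at most $\mathfrak c$ equivalence classes. Closing off in $\omega_1$ steps, we obtain $Y\subset\mathcal A(K)$ with $|Y|\le\kappa$ that meets every $(S,\mathcal M)$-class for all countable $S\subset Y$ and $\mathcal M\subset\mathcal N$. We show that $Y=\mathcal A(K)$.

Fix $f\in\mathcal A(K)$. Order the pairs $d=(S,\mathcal M)$ with $S\subset Y$ by inclusion. Say that a statement holds *eventually* if it holds for all $d$ above some $d_0$. Every countable set of pairs has an upper bound, so a countable conjunction of such statements holds eventually.

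Choose $g_d\in Y$ that is $d$-equivalent to $f$, and put $h_d=f-g_d$. Every $b\in B$ lies in members of $\mathcal N$ on which $f$ has arbitrarily small oscillation. Hence (b) gives

$$h_d(b)=0\quad\text{eventually, for each }b\in B.\tag{1}$$

**Claim.** If $\|h_d\|\ge t$ for cofinally many $d$, then there are $x\in K$ and $s\in\mathbb R$ with $|s|\ge t$ such that $h_d(x)=s$ eventually.

For countable $S\subset Y$, consider the closed set
$$R_S=\{(b,x)\in B\times K:\ \pi_S(b)=\pi_S(x),\ |f(x)-f(b)|\ge t\}.$$
It is nonempty. Indeed, take $d=(S',\mathcal M)$ with $S'\supset S$ and $\|h_d\|\ge t$, and take $b\in B$ with $|h_d(b)|=\|h_d\|$. By (a), there is $x\in K$ with $\pi_{S'}(x)=\pi_{S'}(b)$ and $f(x)=g_d(b)$. Then $(b,x)\in R_S$.

The sets $R_S$ decrease with $S$, and $B\times K$ is Lindelöf. So some $(b,x)$ lies in all of them. Every member of $Y$ takes the same value at $x$ and $b$, whence $h_d(x)=f(x)-f(b)+h_d(b)$. By (1), the claim holds with $s=f(x)-f(b)$.

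Now let $c=\inf_{d_0}\sup_{d\ge d_0}\|h_d\|$. This is finite because $\|g_d\|=\|f\|$, and $\|h_d\|\le c$ eventually. The claim with $t=c-1/n$ shows that $\|h_d\|\ge c-1/n$ eventually. Hence $\|h_d\|=c$ eventually.

Apply the claim again, with $t=c$. We get $x\in K$, a sign $\varepsilon$ and a pair $d_1$ such that $\varepsilon h_d(x)=c=\|h_d\|$ for all $d\ge d_1$. By Lemma 1, some $b\in B$ satisfies $\varepsilon h_d(b)=c$ for all $d\ge d_1$. By (1), $c=0$. Thus $f=g_{d_1}\in Y$. ∎

**Corollary 1.** If $B$ is a Lindelöf boundary of $K$, then $w(K)^\omega=nw(B)^\omega=iw(B)^\omega$. If $B$ is also submetrizable, then $w(K)\le\mathfrak c$.

*Proof.* Take a base of a coarser Tychonoff topology on $B$. Since $B$ is Lindelöf, the complements of countable unions of basic sets form a network of $B$. So $nw(B)\le iw(B)^\omega$, and Theorem 1 applies. A submetrizable Lindelöf space has countable $i$-weight. ∎

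At some cardinals no covering property is needed. The case $\kappa=\omega$ of the next statement is the metrization theorem of [14].

**Proposition 3.** Let $B$ be any boundary of $K$. If $\kappa=nw(B)$ is $\omega$ or a strong limit cardinal of countable cofinality, then $w(K)=\kappa$.

*Proof.* Write a network of $B$ as $\bigcup_n\mathcal N_n$ with $|\mathcal N_n|<\kappa$. At most $\kappa$ sets are unions of subfamilies of a single $\mathcal N_n$, and every open set is a countable union of such sets. Hence $nw_{cz}(B)\le\kappa$. Apply Proposition 1(1). ∎

If $2^{<\kappa}=\kappa$, then either $\operatorname{cf}\kappa>\omega$ and $\kappa^\omega=\kappa$, or $\kappa$ is as in Proposition 3. Theorem 1 and Proposition 3 therefore give the following.

**Theorem 2.** Let $B$ be a Lindelöf boundary of $K$, and let $\kappa=nw(B)$. If $\kappa^\omega=\kappa$ or $2^{<\kappa}=\kappa$, then $w(K)=\kappa$. In particular, GCH implies a positive answer to Problem 2.

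## 4. A Lindelöf boundary of small network weight

For $n\in\mathbb N$, fix a set $\Omega_n$ with $2n4^n$ elements, these sets being pairwise disjoint. Put $I_n=\Omega_n^{2n}$. For $z\in\Omega_n$, let $S_z$ be the set of tuples in $I_n$ having $z$ as an entry. Then

$$\text{each }i\in I_n\text{ belongs to at most }4^{-n}|\Omega_n|\text{ of the sets }S_z.\tag{2}$$

Identify $I_1,I_2,\dots$ with consecutive intervals partitioning $\omega$. Consider the following statement.

> $(*)$ There are a set $J\subset\{0,1\}^\omega$ of size $\omega_2$ and a family $\mathcal C$ of at most $\omega_1$ subsets of $\{0,1\}^\omega$ with this property. For all $\xi\in J$, $\sigma\in\{\pm1\}^{\mathbb N}$ and $z\in\prod_n\Omega_n$, there are $C\in\mathcal C$ and $t\in\{\pm1\}$ such that $\xi\in C$ and every member of $C$ agrees with $\xi$ outside $\bigcup\{S_{z_n}:\sigma_n=t\}$.

**Theorem 3.** If $(*)$ holds, there is a convex compactum $K$ with a Lindelöf boundary $B$ such that $nw(B)=\omega_1$ and $w(K)=\omega_2$.

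*Proof.* Intersecting $J$ with a Bernstein set or with its complement, we may assume that $J$ contains no uncountable closed subset of $\{0,1\}^\omega$.

*Construction.* Consider triples $(\sigma,z,r)$, where $\sigma$ and $z$ are as in $(*)$, $r\in[-1,1]^{\omega+1}$, and $r$ equals $\sigma_n$ on $S_{z_n}$ for each $n$. Such a triple defines $p\in\mathbb R^{\omega+1}$ by
$$p(i)=r(i)+\sum_{m<n}2^{-m}\sigma_m\quad(i\in I_n),\qquad p(\omega)=r(\omega)+\sum_{m\in\mathbb N}2^{-m}\sigma_m.$$
The set $P$ of all such $p$ is compact and metrizable.

For $\xi,\eta\in\{0,1\}^\omega$, let $\Delta(\xi,\eta)$ be the first place where they differ, with $\Delta(\xi,\xi)=\omega$. For $p\in\mathbb R^{\omega+1}$, define $x_{\xi,p}\in\mathbb R^J$ by $x_{\xi,p}(\eta)=p(\Delta(\xi,\eta))$. Put
$$Z=\{x_{\xi,p}:\xi\in\{0,1\}^\omega,\ p\in P\}.$$

The set $Z$ is compact. Indeed, suppose that $\xi_k\to\xi$ and that the triples defining $p_k$ converge to a triple $(\sigma,z,r)$ defining $p$, along an ultrafilter. Then $x_{\xi_k,p_k}(\eta)\to x_{\xi,p}(\eta)$ for $\eta\ne\xi$. If $\xi\in J$, the limit at $\xi$ lies in $\sum_m2^{-m}\sigma_m+[-1,1]$. So the limit point is obtained from $x_{\xi,p}$ by changing $r(\omega)$, and it belongs to $Z$.

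Let $K=\overline{\operatorname{conv}}\,Z\subset\mathbb R^J$. Let $B$ consist of those $x\in Z$ such that every $\eta\in J$ belongs to some $C\in\mathcal C$ for which $x|_{C\cap J}$ is continuous at $\eta$.

Since $\mathcal C$ covers $J$ and $x_{\xi,p}$ is locally constant away from $\xi$, only $\eta=\xi$ needs checking when $x=x_{\xi,p}$. In particular, $x_{\xi,p}\in B$ whenever $\xi\notin J$ and $p\in P$.

*The weight of $K$.* Fix $r_0\in[-1,1]^{\omega+1}$. Choose all $\sigma_n$ and $z_n$ independently and uniformly at random, and let $r=r_0$ outside $\bigcup_nS_{z_n}$. By (2), the mean of $p(i)$ is $\lambda_ir_0(i)$, where $\lambda_i\in[\frac34,1]$ does not depend on $r_0$. Therefore

$$[-\tfrac34,\tfrac34]^{\omega+1}\subset\overline{\operatorname{conv}}\,P.\tag{3}$$

It follows that $K$ contains the discrete set $\{\frac12\mathbf 1_{\{\xi\}}:\xi\in J\}$. Hence $w(K)=\omega_2$.

*$B$ is a boundary.* Let $u\in\mathcal A(K)$ attain its maximum at $x_{\xi,p}\in Z$, with $p$ defined by $(\sigma,z,r)$. We may assume that $\xi\in J$. The function $u$ is a uniform limit of affine functions of finitely many coordinates. By (3), there are $c\in\mathbb R$ and $v\in\ell_1(\omega+1)$ such that $u(x_{\xi,p'})=c+\langle v,p'\rangle$ for all $p'\in P$. Here
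$$\langle v,p\rangle=\langle v,r\rangle+\sum_n2^{-n}\sigma_nw_n,\qquad w_n=\sum_{\max I_n<i\le\omega}v_i\longrightarrow v_\omega.$$

Take $C$ and $t$ given by $(*)$ for $\xi,\sigma,z$. If $r(\omega)=t$, the formula for $p$ shows that $x_{\xi,p}|_{C\cap J}$ is continuous at $\xi$, so $x_{\xi,p}\in B$. If $v_\omega=0$, we can change $r(\omega)$ to $t$ without changing the value of $u$.

Suppose that $v_\omega\ne0$, and let $t_0$ be its sign. Maximality gives $r(\omega)=t_0$. We claim that $\sigma_n=t_0$ for all large $n$. By (2), some $z'\in\Omega_n$ satisfies $\sum_{i\in S_{z'}}|v_i|\le4^{-n}\|v\|_1$. If $\sigma_n\ne t_0$, replace $\sigma_n$ by $t_0$, replace $z_n$ by $z'$, and put $r=t_0$ on $S_{z'}$. This increases $\langle v,p\rangle$ by at least
$$2^{1-n}t_0w_n-2\cdot4^{-n}\|v\|_1,$$
which is positive for large $n$. This proves the claim. Consequently, either $t=t_0=r(\omega)$ or $C$ is finite. In both cases $x_{\xi,p}\in B$.

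*The network weight of $B$.* Consider the sets $\{x\in B:x(C\cap U\cap J)\subset W\}$, where $C\in\mathcal C$, $U\subset\{0,1\}^\omega$ is clopen, and $W$ is a rational interval. By the definition of $B$, their finite intersections form a network. So $nw(B)\le\omega_1$. Equality follows from Proposition 3.

*$B$ is Lindelöf.* We use the concentration argument known from Michael's line [12]. Let $\mathcal W$ be a cover of $B$ by open subsets of $Z$.

Fix $\xi\notin J$. The map $(\xi',p)\mapsto x_{\xi',p}$ is continuous at every point of $\{\xi\}\times P$, and it maps this compact set into $B$. Hence $\xi$ has an open neighborhood $U_\xi$ such that finitely many members of $\mathcal W$ cover $\{x_{\xi',p}:\xi'\in U_\xi,\ p\in P\}$.

Countably many $U_\xi$ cover $\{0,1\}^\omega\setminus J$. The complement of their union is a closed subset of $J$, so it is countable. For each $\xi$ in this complement, $\{x_{\xi,p}:p\in P\}$ is a metrizable compactum, and its intersection with $B$ is Lindelöf. Thus $\mathcal W$ has a countable subcover. ∎

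We obtain $(*)$ by a countable support product of creature forcings, in the style of [15].

For $F\subset\Omega_n$, put $S_F=\bigcap_{z\in F}S_z$, with $S_\emptyset=I_n$. For $0\le k\le n$, call a set $D\subset\{0,1\}^{I_n}$ *$k$-large* if there is $F\subset\Omega_n$ with $|F|\le n-k$ such that the members of $D$ agree outside $S_F$ and
$$|D|\ge2^{|S_F|}|\Omega_n|^{k-n}.$$
The whole set $\{0,1\}^{I_n}$ is $n$-large, and a $(k+1)$-large set is $k$-large. A $k$-large set has at least two elements, because $|S_F|\ge|\Omega_n|^n$.

**Lemma 2.** Let $D\subset\{0,1\}^{I_n}$ be $(k+1)$-large.

1. Every subset of $D$ of size at least $|D|/|\Omega_n|$ is $k$-large.
2. For each $z\in\Omega_n$, there is a $k$-large subset of $D$ whose members agree outside $S_z$.

*Proof.* For (1), keep the same $F$. For (2), put $F'=F\cup\{z\}$, partition $D$ according to the restriction to $S_F\setminus S_{F'}$, and take a largest part. ∎

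A condition $q$ of the forcing $\mathbb P$ has a countable support in $\omega_2$. To each $\alpha$ in the support and each $n\in\mathbb N$ it assigns a nonempty set $q(\alpha,n)\subset\{0,1\}^{I_n}$. We require that, for every such $\alpha$ and every $k$, some $q(\alpha,n)$ is $k$-large. Stronger conditions have larger supports and smaller sets.

The generic filter gives points $\xi_\alpha\in\{0,1\}^\omega$, $\alpha<\omega_2$, with $\xi_\alpha|_{I_n}\in q(\alpha,n)$ for $q$ in the filter. They are pairwise distinct, since large sets are not singletons.

**Lemma 3.** Let $q\in\mathbb P$ have nonempty support, and let $\dot\tau_k$ $(k<\omega)$ be names for elements of the ground model. There are $q'\le q$ and pairs $(\alpha_k,n_k)$ with $n_0<n_1<\cdots$ such that:

1. every element of the support of $q'$ occurs infinitely often among the $\alpha_k$;
2. $D_k=q'(\alpha_k,n_k)$ is $k$-large, and all other values of $q'$ are singletons;
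3. for every $s\in\prod_{l<k}D_l$, the condition $q'[s]$, obtained by replacing $D_l$ with $\{s_l\}$ for $l<k$, decides $\dot\tau_k$.

*Proof.* Start with $q_0=q$. Suppose that $q_k$ and the first $k$ pairs have been chosen. For each $s\in\prod_{l<k}D_l$ in turn, restrict the current condition to $s$, extend it to decide $\dot\tau_k$, and restore the sets $D_l$, $l<k$. Changing finitely many values of a condition gives a condition, so this produces $q_{k+1}\le q_k$.

Choose $\alpha_k$ in the support of $q_{k+1}$ by bookkeeping that ensures (1). Choose $n_k$ above the previous ones so that $q_{k+1}(\alpha_k,n_k)$ is $k$-large. This value is never changed again.

Finally, take the union of the supports and intersect the decreasing finite sets $q_k(\alpha,n)$. Shrink every value outside the chosen pairs to a singleton. ∎

**Theorem 4.** Assume CH. Then $\mathbb P$ preserves cardinals and forces $(*)$ and $\mathfrak c=\omega_2$.

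*Proof.* By Lemma 3, $\omega_1$ is preserved. By CH and the $\Delta$-system lemma, $\mathbb P$ has the $\omega_2$-chain condition. Lemma 3 also shows that each real is the value of a ground-model continuous function at countably many $\xi_\alpha$. There are $\omega_2$ such descriptions, so $\mathfrak c=\omega_2$.

Let $J=\{\xi_\alpha:\alpha<\omega_2\}$, and let $\mathcal C$ consist of the closed sets coded in the ground model. Fix $\beta<\omega_2$, names $\dot\sigma$ and $\dot z$, and a condition whose support contains $\beta$. Apply Lemma 3 to names listing the pairs $(\dot\sigma_n,\dot z_n)$. Below the resulting condition $q'$, the values of $\dot\sigma_{n_j}$ and $\dot z_{n_j}$ are given by functions $\sigma^j$ and $z^j$ on $\prod_lD_l$, each depending on finitely many coordinates.

We shrink the sets $D_l$ by a density argument modeled on that of Todorčević and Tyros [18] for the partition theorem of [3]. Let $\nu$ denote the product of uniform probabilities on any product of the $D_l$. Choose $t\in\{\pm1\}$ such that
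$$L=\{k:\alpha_k=\beta,\ \nu(\sigma^k=t)\ge\tfrac12\}$$
is infinite. Call a sequence $(D'_l)_{l<m}$ of nonempty sets $D'_l\subset D_l$ *promising* if, for some $\delta>0$ and infinitely many $k\in L$, the set
$$G_k=\Big\{y\in\prod_{l\ge m}D_l:\ \sigma^k(s,y)=t\text{ for all }s\in\prod_{l<m}D'_l\Big\}$$
has measure at least $\delta$. The empty sequence is promising. Shrinking the terms of a promising sequence to nonempty subsets leaves it promising.

**Claim.** Let $(D'_l)_{l<m}$ be promising, let $\alpha$ be in the support of $q'$, and let $R<\omega$. There is a promising extension $(D'_l)_{l<m'}$ in which exactly one new term $D'_j$ is not a singleton, $\alpha_j=\alpha$, and $D'_j$ is $R$-large. If $\alpha=\beta$, we can also arrange that, whenever $x\in\prod_lD_l$ satisfies $x_l\in D'_l$ for $l<m'$,

$$\sigma^j(x)=t\quad\text{and the members of }D'_j\text{ agree outside }S_{z^j(x)}.\tag{4}$$

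Put $\varepsilon=\delta^2/2$ and $N=\prod_{l<m}|D'_l|$. By Ramsey's theorem and the Cauchy–Schwarz inequality, there is an infinite $L'\subset L$ such that $\nu(G_k\cap G_{k'})\ge\varepsilon$ for all $k,k'\in L'$.

Choose $j\ge m$ with $\alpha_j=\alpha$, with $j>R+2N$, and with $|\Omega_{n_j}|\ge2/\varepsilon$. If $\alpha=\beta$, choose $j$ in $L'$ and put $G'_k=G_k\cap G_j$. Otherwise put $G'_k=G_k$. Take $m'>j$ such that $\sigma^j$ and $z^j$ depend only on coordinates below $m'$.

Let $k\in L'$. By Fubini's theorem, there is a choice $g$ of the coordinates in $[m,m')\setminus\{j\}$ over which the section of $G'_k$ has measure at least $\varepsilon$. The set of $y\in\prod_{l\ge m'}D_l$ for which
$$D(y)=\{a\in D_j:(g,a,y)\in G'_k\}$$
has at least $\frac\varepsilon2|D_j|$ elements then has measure at least $\varepsilon/2$. So one such set $D$ equals $D(y)$ on a set of measure at least $\varepsilon2^{-|D_j|-1}$.

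The same pair $(g,D)$ occurs for infinitely many $k\in L'$. Extend the sequence by $D$ at $j$ and by the singletons given by $g$ elsewhere. This extension is promising, and $D$ is $(R+2N)$-large by Lemma 2(1).

If $\alpha=\beta$, then $G'_k\subset G_j$, which gives the first half of (4). For each of the $N$ sequences $s\in\prod_{l<m}D'_l$, use Lemma 2(1) to shrink $D$ so that $z^j(s,g,\cdot)$ is constant on it. Then apply Lemma 2(2) to this constant value. The final set is $R$-large and satisfies (4). The claim is proved.

Apply the claim repeatedly, treating each $\alpha$ in the support infinitely often, with $R\to\infty$. Replacing every $D_l$ by $D'_l$ gives a condition $q''\le q'$. By (4), $q''$ forces that $t$ and
$$C=\{\eta:\eta|_{I_n}\in q''(\beta,n)\text{ for all }n\}$$
witness $(*)$ for $\xi_\beta,\dot\sigma,\dot z$. By density, $(*)$ holds in the extension. ∎

Theorems 2, 3 and 4 together give the following.

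**Theorem 5.** If ZFC is consistent, then Problem 2 is independent of ZFC. Moreover, it is consistent that some Lindelöf boundary $B$ of a convex compactum $K$ satisfies $nw(B)<w(K)=nw(B)^\omega$.

## 5. Weight of convex compacta and their extreme points

We begin with a transfinite version of Rainwater's theorem. The passage to a metrizable quotient in its proof is standard; compare [11].

**Proposition 4.** Let $\theta$ be a caliber. If a sequence $(h_i)_{i<\theta}$ in $\mathcal A(K)$ converges to $0$ at every extreme point, then it converges to $0$ at every point of $K$.

*Proof.* Otherwise, after passing to a subsequence and changing signs, there are $x\in K$ and $\varepsilon>0$ with $h_i(x)\ge\varepsilon$ for all $i$. Let $\mu$ be a maximal measure with barycenter $x$.

If $\varphi$ is a finite maximum of members of $\mathcal A(K)$, then $\mu(\varphi)=\mu(\hat\varphi)=\inf\mu(\psi)$, where $\psi\ge\varphi$ ranges over finite minima of members of $\mathcal A(K)$. For each $i$, choose a countable $\mathbb Q$-linear subspace $S_i\subset\mathcal A(K)$ containing $1$ and $h_i$, with the following closure property: for every $\varphi$ formed from $S_i$, the infimum is approached by functions $\psi$ formed from $S_i$.

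The functions $\varphi$ formed from $S_i$ are uniformly dense among the continuous convex functions on the metrizable compactum $K_i=\pi_{S_i}(K)$. By Proposition 1(4), the image of $\mu$ on $K_i$ is maximal, and so it is carried by $\mathcal E(K_i)$. Since $\mu\{h_i\ge\varepsilon\}>0$, there is a compact $C_i\subset\mathcal E(K_i)$ such that $D_i=\pi_{S_i}^{-1}(C_i)$ has positive measure and $h_i\ge\varepsilon$ on $D_i$.

Some point $y$ lies in $D_i$ for $\theta$ many $i$. For these $i$, the sets $\pi_{S_i}^{-1}(\pi_{S_i}(y))$ are closed faces containing $y$. Their intersection contains an extreme point $e$ of $K$. Then $h_i(e)\ge\varepsilon$ for $\theta$ many $i$, a contradiction. ∎

For the negative direction we use a familiar compact set. It goes back to Haydon's use of point-countable families of sets of positive measure [9]. A related use of such families appears in the work of Fremlin and Plebanek on large families of Radon measures [7].

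**Lemma 4.** Suppose that the regular uncountable cardinal $\theta$ is not a caliber. Then there is a compact $H\subset[-1,1]^\theta$ such that $0\in H$, every member of $H$ vanishes on a final segment of $\theta$, and the constant functions $\pm\frac12$ belong to $\overline{\operatorname{conv}}\,H$.

*Proof.* Let $\mu$ and $(D_i)_{i<\theta}$ witness that $\theta$ is not a caliber. Passing to a subfamily, assume that $\inf_i\mu(D_i)>0$. Now pass to a finite power of the measure space, and replace $D_i$ by the set of tuples with some coordinate in $D_i$. We may thus assume that $\mu(D_i)\ge\frac12$ for all $i$.

Let $H$ consist of those $h\in[-1,1]^\theta$ for which $\{D_i:h(i)\ne0\}$ has the finite intersection property. This set is closed. By compactness, its members have supports of size less than $\theta$.

Given a finite $F\subset\theta$ and a point $y$ of the measure space, put $h_y(i)=\mathbf 1_{D_i}(y)/(2\mu(D_i))$ for $i\in F$, and $h_y(i)=0$ otherwise. Then $\pm h_y\in H$, and the average of $h_y$ is $\frac12\mathbf 1_F$. Let $F$ increase. ∎

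Fix $\kappa$ with $2^{<\kappa}=\kappa$ and $\theta=\operatorname{cf}\kappa>\omega$. Let $(\kappa_i)_{i<\theta}$ be a strictly increasing sequence of successor ordinals cofinal in $\kappa$. Put $\Xi=\{0,1\}^\kappa$. For $\xi,\eta\in\Xi$, let $\Delta(\xi,\eta)$ now be the least $i$ with $\xi|_{\kappa_i}\ne\eta|_{\kappa_i}$, and let $\Delta(\xi,\xi)=\theta$. For each $\xi$, the function $\Delta(\xi,\cdot)$ takes every value in $[0,\theta]$.

For $p\in[-1,1]^{\theta+1}$, define $x_{\xi,p}\in\mathbb R^\Xi$ by $x_{\xi,p}(\eta)=p(\Delta(\xi,\eta))$. Let $V$ be the set of those $x_{\xi,p}$ for which $p$ is constant on $[i,\theta]$ for some $i<\theta$. Such a point is determined by $i$, $\xi|_{\kappa_i}$ and $p|_{[0,i]}$. Hence $|V|\le\kappa$.

**Lemma 5.** Let $x=\lim_kx_{\xi_k,p_k}$ along an ultrafilter. Then either $x\in V$, or $x=x_{\xi,p}$, where $\lim_k\Delta(\xi_k,\xi)=\theta$ and
$$p(i)=\lim_kp_k(i)\quad(i<\theta),\qquad p(\theta)=\lim_kp_k(\Delta(\xi_k,\xi)).$$

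*Proof.* "For most $k$" will mean on a member of the ultrafilter. Let $i$ be least such that $\xi_k|_{\kappa_i}$ is not constant for most $k$. Put $i=\theta$ if there is no such index. Choose $\xi$ such that, for each $j<i$, we have $\Delta(\xi_k,\xi)>j$ for most $k$.

If $\Delta(\xi,\eta)=j<i$, then $\Delta(\xi_k,\eta)=j$ for most $k$, so $x(\eta)=\lim_kp_k(j)$. For $i=\theta$ this gives the second alternative.

Suppose that $i<\theta$ and $\Delta(\xi,\eta)\ge i$. For most $k$, both $\Delta(\xi_k,\eta)$ and $\Delta(\xi_k,\xi)$ are at most $i$, and they are then equal. So $x(\eta)=x(\xi)$. It follows that $x\in V$. ∎

**Theorem 6.** Suppose that $2^{<\kappa}=\kappa$ and that $\theta=\operatorname{cf}\kappa$ is uncountable and not a caliber. Then there is a convex compactum $K$ with
$$|\mathcal E(K)|=w(\mathcal E(K))=\kappa,\qquad w(K)=2^\kappa.$$

*Proof.* Take $H$ from Lemma 4, and put $\rho_m=(2/3)^m$. Let $P$ be the set of those $p\in[-1,1]^{\theta+1}$ for which there are

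- ordinals $0=\alpha_0\le\alpha_1\le\dots\le\theta$,
- intervals $T_m=[t_m-\rho_m,t_m+\rho_m]$ with $[-1,1]=T_0\supset T_1\supset\cdots$,
- functions $h_m\in H$,

such that, for every $m<\omega$:

- (a) $p(i)=t_m+\rho_mh_m(i)$ whenever $\alpha_m\le i<\alpha_{m+1}$;
- (b) if $\alpha_m<\theta$, then $p([\alpha_m,\theta])\subset T_m$.

Let $Z$ be the closure of $\{x_{\xi,p}:\xi\in\Xi,\ p\in P\}$ in $\mathbb R^\Xi$, and let $K=\overline{\operatorname{conv}}\,Z$. We have $\mathbf 1_{\{\theta\}}\in P$: take $\alpha_1=\theta$, all $t_m=0$, and $h_0=0$. So $K$ contains the discrete set $\{\mathbf 1_{\{\xi\}}:\xi\in\Xi\}$, and $w(K)=2^\kappa$.

*Every point of $Z\setminus V$ has the form $x_{\xi,p}$ with $p\in P$.* Represent the point as in the second alternative of Lemma 5, with $p_k\in P$. Let $\alpha_m,t_m,h_m$ be the limits of the parameters $\alpha^k_m,t^k_m,h^k_m$ of $p_k$ in the compact spaces $[0,\theta]$, $[-1,1]$ and $H$. The ordinals remain nondecreasing and the intervals remain nested.

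Condition (a) passes to the limit because $[0,i]$ is clopen in $[0,\theta]$. If $\alpha_m<\theta$, then $\alpha^k_m\le\alpha_m\le\Delta(\xi_k,\xi)$ for most $k$. So (b) passes to the limit too, including at the coordinate $\theta$.

*No point of $Z\setminus V$ is extreme in $K$.* Let $x_{\xi,p}\notin V$, with $p\in P$. If all $\alpha_m$ were below $\theta$, their supremum would be below $\theta$, and (b) would make $p$ constant from there on. So there is an $m$ with $\alpha_m<\theta=\alpha_{m+1}$.

Choose $\beta\in[\alpha_m,\theta)$ such that $h_m$ vanishes on $[\beta,\theta)$. Then $p=t_m$ on $[\beta,\theta)$, and $p(\theta)=t_m+s\rho_m$ with $0<|s|\le1$. Put
$$t'=t_m+\tfrac s2\rho_{m+1},\qquad T'=[t'-\rho_{m+1},t'+\rho_{m+1}].$$
Since $\rho_m=\frac32\rho_{m+1}$, we have $T'\subset T_m$ and $p(\theta)=t'+s\rho_{m+1}\in T'$.

For $h\in[-1,1]^\theta$, let $p^h$ equal $t'+\rho_{m+1}h$ on $[\beta,\theta)$ and equal $p$ elsewhere. If $h\in H$, then $p^h\in P$. To see this, keep the parameters with indices at most $m$, take $\alpha_{m+1}=\beta$, $h_{m+1}=h$ and $\alpha_{m+2}=\theta$, and take $t_l=t'$ for all $l>m$.

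The map $h\mapsto x_{\xi,p^h}$ is continuous and affine. It sends the constant function $-s/2$, which lies in $\overline{\operatorname{conv}}\,H$, to $x_{\xi,p}$. Thus $x_{\xi,p}$ lies in the closed convex hull of the compact set $\{x_{\xi,p^h}:h\in H\}\subset K$. It does not belong to this compact set, because for $h\in H$ we have $p^h(i)=t'\ne t_m=p(i)$ for all large $i<\theta$. By Milman's theorem, $x_{\xi,p}$ is not extreme.

Since $\mathcal E(K)\subset Z$, we conclude that $\mathcal E(K)\subset V$. By Proposition 1(2),
$$w(\mathcal E(K))=nw(\mathcal E(K))\le|\mathcal E(K)|\le\kappa.$$
If $nw(\mathcal E(K))<\kappa$, then Proposition 1(1) would give $w(K)\le2^{<\kappa}=\kappa$. So all three cardinals equal $\kappa$. ∎

The gap in Theorem 6 is the largest possible, since $w(K)\le2^{nw(\mathcal E(K))}$ always holds.

**Theorem 7.** Let $2^{<\kappa}=\kappa$. The following conditions are equivalent:

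1. $w(K)=\kappa$ for every convex compactum $K$ with $w(\mathcal E(K))=\kappa$;
2. $\operatorname{cf}\kappa$ is $\omega$ or a caliber for Radon measures.

*Proof.* (1)$\Rightarrow$(2) follows from Theorem 6.

(2)$\Rightarrow$(1). For $\operatorname{cf}\kappa=\omega$, use Propositions 1(2) and 3. Suppose that $\theta=\operatorname{cf}\kappa$ is a caliber. Write a network of $\mathcal E(K)$ as an increasing union $\bigcup_{i<\theta}\mathcal N_i$ with $|\mathcal N_i|<\kappa$.

For each $i$, there are at most $\kappa$ families $(\overline{f(N)})_{N\in\mathcal N_i}$ with $f\in\mathcal A(K)$. Choose $Y\subset\mathcal A(K)$ with $|Y|\le\kappa$ realizing all of them, for all $i$. Given $f\in\mathcal A(K)$, take $g_i\in Y$ with the same $i$-th family as $f$.

Since $\theta$ is regular and uncountable, at each extreme point $g_i$ is eventually equal to $f$. By Proposition 4, $g_i\to f$ pointwise on $K$. So $Y$ separates the points of $K$, and $w(K)\le\kappa$. ∎

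**Corollary 2.**

1. If some regular uncountable cardinal is not a caliber, then Problem 1 has a negative answer. This is so, in particular, if there is no inner model with a measurable cardinal.
2. Under CH or Martin's axiom, there is a $K$ with $|\mathcal E(K)|=w(\mathcal E(K))=\mathfrak c$ and $w(K)=2^{\mathfrak c}$.
3. Under GCH, a counterexample to Problem 1 with $w(\mathcal E(K))=\kappa$ exists if and only if $\operatorname{cf}\kappa=\nu^+$ for some $\nu$ of countable cofinality.

*Proof.* If $\theta$ is not a caliber, apply Theorem 6 with $\kappa=\beth_\theta$. If there is no inner model with a measurable cardinal, then $2^{\beth_\omega}=\beth_\omega^+$ by the Dodd–Jensen covering theorem [4], and Proposition 2(2) applies.

Under CH or Martin's axiom, $\mathfrak c$ is regular and $2^{<\mathfrak c}=\mathfrak c$. So (2) follows from Theorem 6 and Proposition 2. Statement (3) follows from Theorem 7 and Proposition 2. ∎

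## 6. Examples and questions

Example 1 of [14] gives a boundary of weight $\mathfrak c$ in a convex compactum of weight $2^{\mathfrak c}$. The next example shows that Proposition 3 is optimal among cardinals with $2^{<\kappa}=\kappa$.

**Example 1.** Let $2^{<\kappa}=\kappa$ and $\theta=\operatorname{cf}\kappa>\omega$. By Lemma 5, the set $\{x_{\xi,p}:\xi\in\Xi,\ p\in[-1,1]^{\theta+1}\}$ is compact. Its closed convex hull $K$ has weight $2^\kappa$.

Each $u\in\mathcal A(K)$ depends on a countable set $A$ of coordinates and attains its maximum at some $x_{\xi,p}$. Choose $i<\theta$ above all $\Delta(\xi,\eta)$ with $\eta\in A\setminus\{\xi\}$, and change $p$ to the constant $p(\theta)$ on $[i,\theta]$. The resulting point of $V$ also maximizes $u$. So $V$ is a boundary, and $nw(V)=\kappa$ by Proposition 1(1).

By Theorem 7, the equality $w(K)=w(\mathcal E(K))$ holds whenever $w(\mathcal E(K))$ is a strong limit cardinal if and only if every regular uncountable cardinal is a caliber. We do not know whether the latter statement is consistent; see [6, §525].

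**Problem 3.** Is there a counterexample to Problem 1 in ZFC?

Our counterexample to Problem 2 has $nw(B)<\mathfrak c$, and its construction does not arrange that $B$ contains $\mathcal E(K)$.

**Problem 4.** Let $B$ be a Lindelöf boundary of $K$. Does ZFC prove that $w(K)=nw(B)$ if $nw(B)\ge\mathfrak c$? Does it prove this if $\mathcal E(K)\subset B$?
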